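\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{{\EuScript F}}
\newcommand{\T}{{\EuScript T}}
\newcommand{\D}{{\EuScript D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C{\mathrm H}}
\newcommand{\w}{\omega}
\newcommand{\bn}{\mathbf n}
\newcommand{\ri}{\mathrm i}
\newcommand{\JJ}{{\mathrm J}}
\newcommand{\di}{\partial}
\newcommand{\sfP}{{\sf P}}
\newcommand{\jbar}{{\overline{\jmath}}}
\newcommand{\realpart}{\operatorname{Re}}
\newcommand{\impart}{\operatorname{Im}}

\begin{document}
\title{Hopf Hypersurfaces from Pairs of Null Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
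A theorem of Ivey produces Hopf hypersurfaces in $\CH^n$ with small Hopf
principal curvature from two Legendrian submanifolds of $S^{2n-1}$.
We give a short, self-contained proof, based on a linear change of variables
that replaces a point and a unit normal by two null vectors.
No structure equations, integrability theorems or Lie theory are needed.
The same change of variables gives the d'Alembert formula for these
hypersurfaces, and a necessary and sufficient condition for it to define an immersion.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M$ be a real hypersurface in $\CP^n$ or $\CH^n$, $n\ge2$, with unit normal
$\nu$ and shape operator $A$, and let $\JJ$ be the ambient complex structure.
One calls $M$ a {\em Hopf hypersurface} when its {\em structure vector}
$W=-\JJ\nu$ satisfies $AW=\alpha W$.

By results of Maeda \cite{maeda} and Ki and Suh \cite{KiSuh}, the Hopf principal
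curvature $\alpha$ is locally constant. Under a constant rank assumption,
Hopf hypersurfaces in $\CP^n$ lie locally on tubes around complex submanifolds
(Cecil and Ryan \cite{cecilryan}). So do those with $|\alpha|>2/r$ in $\CH^n$,
where the holomorphic sectional curvature is $-4/r^2$ (Montiel \cite{montiel}).
For $|\alpha|<2/r$, Ivey and Ryan \cite{IR} constructed the Hopf
hypersurfaces of $\CH^2$ from pairs of contact curves in $S^3$, and Ivey
\cite{Ivey} extended the construction to pairs of Legendrian submanifolds of
$S^{2n-1}$. Later, Cho, Kimura and Ortega \cite{CKO} treated all values of $\alpha$
together. They start from horizontal submanifolds of twistor spaces over
a para-quaternionic K\"ahler Grassmannian, and they identify these twistor spaces
with spaces of circles in $\CH^n$.

Our purpose is to give a simpler proof of the main theorem of \cite{Ivey}
(Theorem \ref{mainthm} below). In that paper the two spheres arise as
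leaf spaces. The Hopf condition is differentiated using the curvature of $\CH^n$,
two characteristic subsystems are shown to satisfy the Frobenius condition, and
contact structures are pushed down to their leaf spaces. These spaces are then recognized
as spheres by passing to a second frame bundle and studying cosets in $U(1,n)$.

We replace all of these steps by the substitution
$$g^\pm=e^{\pm\ri\phi}z\pm\ri\nu,\qquad \alpha=2\sin\phi,$$
where $r=1$ and $z\in\C^{n+1}$ represents the basepoint. Inverting it
gives global coordinates on the unit tangent bundle: two distinct points of the
sphere and one real number. Differentiating it once shows that the contact forms of the two
spheres are, up to scale, independent combinations of the two 1-forms
which say that $\nu$ is normal and that $AW=\alpha W$. The theorem follows at once.

Up to constant factors, the vectors $g^\pm$ are those of \cite{Ivey}. Their relation to the
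contact form and their inner product also appear there (in Prop.~7 and \S4), after the
leaf spaces have been constructed. What is new here is the observation that,
verified directly and used to coordinatize the whole unit tangent bundle, these two facts
make the rest of the machinery unnecessary. The coordinates are a variant of
E.~Hopf's classical description of a unit vector by the endpoints of its geodesic
and a time parameter; compare also the spaces of circles in \cite{CKO}.
No result from these papers is assumed.

We fix notation in \S1. In \S2 we state two propositions and deduce the theorem,
and in \S3 we prove the propositions, which completes the argument.
The d'Alembert formula and its rank are discussed in \S4.

\section{Moving Frames for Complex Hyperbolic Space}\label{frames}
Assume that $|\alpha|<2/r$. Dividing the metric by $r^2$ divides the canonical forms by $r$,
multiplies $\alpha$ by $r$, and leaves the connection forms unchanged. We may therefore take
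$$r=1,\qquad \alpha=2\sin\phi,\qquad |\phi|<\pi/2.$$

We use the standard model of $\CH^n$ (see, e.g., \cite{NR}). On $\C^{n+1}$ let
$$h(u,v)=-\overline{u_0}v_0+\overline{u_1}v_1+\cdots+\overline{u_n}v_n,
\qquad \langle u,v\rangle=\realpart h(u,v),$$
and let $\perp$ denote orthogonal complement with respect to $h$.
A point $x\in\CH^n$ is represented by a vector $z$ with $h(z,z)=-1$. The tangent space
at $x$ is $z^\perp$, with metric $\langle\,,\rangle$ and with $\JJ$ acting as multiplication by $\ri$.
Thus the unit tangent bundle $\T$ consists of the pairs $(z,\nu)$ with
\begin{equation}\label{gram}
h(z,z)=-1,\qquad h(z,\nu)=0,\qquad h(\nu,\nu)=1,
\end{equation}
taken modulo a common scalar factor of modulus one. Likewise, the unitary frame
bundle $\rho:\F\to\CH^n$ consists of the tuples $(z,e_1,\ldots,e_{2n})$, modulo such a factor, where
the $e_j$ are an orthonormal basis of $z^\perp$ with $e_{2k}=\ri e_{2k-1}$. We write
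$$\nu=e_{2n},\qquad W=e_{2n-1}=-\ri\nu.$$
Forgetting $e_1,\ldots,e_{2n-2}$ makes $\F$ a principal $U(n-1)$-bundle over $\T$.

We will evaluate 1-forms on the velocity of an arbitrary curve in $\F$, always choosing the scalar factor
along the curve so that $h(z,z')=0$. The covariant derivative of $e_k$ is then the
component of $e_k'$ in $z^\perp$, so the canonical and connection forms take the values
$$\w^j=\langle z',e_j\rangle,\qquad \w^j_k=\langle e_k',e_j\rangle=-\w^k_j.$$

Let $\I$ be the differential ideal on $\F$ generated by
\begin{align*}
\theta_0&:=\w^{2n}=\langle z',\nu\rangle,\\
\theta_1&:=\w^{2n}_{2n-1}-\alpha\,\w^{2n-1}=-\langle\nu'+\alpha z',W\rangle.
\end{align*}
Both forms are pulled back from $\T$. Suppose that $(x,\nu):M^{2n-1}\to\T$ is a map for which $x$ is an
immersion. Then $\theta_0$ vanishes on $M$ exactly when $\nu$ is normal, and in that case the
symmetry of $A=-\nabla\nu$ gives $\theta_1(Y)=\langle Y,AW-\alpha W\rangle$ for $Y\in TM$. Hence
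\begin{equation}\label{hopf}
\theta_0=\theta_1=0 \text{ on } M
\quad\Longleftrightarrow\quad
\nu \text{ is normal and } AW=\alpha W.
\end{equation}
A submanifold of $\F$ satisfies the {\em independence condition} if the pullback of
$\w^1\wedge\cdots\wedge\w^{2n-1}$ to it is nowhere zero.

\section{Hopf Hypersurfaces from Legendrian Pairs}\label{hypersurfaces}
Ivey's theorem is stated in terms of the Pfaffian systems $\K^\pm$ on $\F$ spanned by
\begin{align*}
\kappa^\pm_0&:=\theta_1\mp2\cos\phi\,\theta_0,\\
\kappa^\pm_j&:=\w^{2n}_j-\sin\phi\,\w^j\mp\cos\phi\,\w^\jbar,\qquad 1\le j\le 2n-2,
\end{align*}
where $\w^\jbar=\langle z',\ri e_j\rangle$. It refers to the leaf spaces $L^\pm$ of these systems, with the
contact structures induced by $\kappa^\pm_0$. We do not assume that these objects exist, but exhibit them directly.

Let $S$ be the unit sphere in $\C^n$, with its standard contact form
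$\beta=\langle dp,\ri p\rangle$. By \eqref{gram}, the vectors
\begin{equation}\label{defg}
g^\pm:=e^{\pm\ri\phi}z\pm\ri\nu
\end{equation}
are nonzero and null. We may therefore write
$$g^\pm=g^\pm_0\,(1,q^\pm),\qquad g^\pm_0\in\C\setminus\{0\},\quad q^\pm\in S.$$
The points $q^\pm$ and the numbers $|g_0^\pm|$ do not depend on the unit scalar factor, so they are smooth
functions on $\T$, and hence on $\F$. Set $t=\log|g^+_0|$.
The following two facts are proved in \S\ref{putoff}.

\begin{prop}\label{coords}
The map $(q^+,q^-,t)$ is a diffeomorphism from $\T$ onto
$\{(p_1,p_2)\in S\times S: p_1\ne p_2\}\times\R$.
\end{prop}

\begin{prop}\label{leaves}
The maps $q^\pm:\F\to S$ are surjective submersions whose fibers are the maximal leaves
of $\K^\pm$, and
$$\kappa^\pm_0=|g^\pm_0|^2\,(q^\pm)^*\beta.$$
\end{prop}

Thus each of $L^\pm$ is the standard contact sphere, and $q^\pm$ are the quotient maps.

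\begin{theorem}[{Ivey \cite[Theorem 3]{Ivey}}]\label{mainthm}
For $(n-1)$-dimensional Legendrian submanifolds $N_1\subset L^+$ and $N_2\subset L^-$, the set
$$R=(q^+)^{-1}(N_1)\cap(q^-)^{-1}(N_2)\subset\F$$
is a smooth integral manifold of $\I$ of dimension $n^2$. For every open $U\subset R$
satisfying the independence condition, $\rho(U)$ is an immersed Hopf hypersurface in $\CH^n$
whose Hopf principal curvature is $\alpha$.
\end{theorem}

\begin{proof}
In the coordinates of Proposition \ref{coords},
$$\Sigma:=\{(p_1,p_2)\in N_1\times N_2: p_1\ne p_2\}\times\R$$
is a $(2n-1)$-dimensional submanifold of $\T$. The set $R$ is the part of the $U(n-1)$-bundle
$\F\to\T$ lying over $\Sigma$, so it is a smooth submanifold of dimension $2n-1+(n-1)^2=n^2$.
Since $\beta$ vanishes on $N_1$ and $N_2$, Proposition \ref{leaves} shows that both forms
$\theta_1\mp2\cos\phi\,\theta_0$ vanish on $R$. As $\cos\phi\ne0$, we get $\theta_0=\theta_1=0$ on $R$, and
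hence also on $\Sigma$. In particular, $R$ is an integral manifold of $\I$.

Let $M\subset\Sigma$ be the image of $U$, which is open. The map $\rho|_U$ factors through the basepoint map
$x:M\to\CH^n$, and by the independence condition it has rank $2n-1=\dim M$.
So $x$ is an immersion with image $\rho(U)$, and \eqref{hopf} shows that it is Hopf with principal curvature $\alpha$.
\end{proof}

The local converse, also due to Ivey, is equally quick.

\begin{prop}
Every Hopf hypersurface $M\subset\CH^n$ with Hopf principal curvature $\alpha$ is locally
obtained from Theorem \ref{mainthm}.
\end{prop}
\begin{proof}
Immerse $M$ in $\T$ using its unit normal. By \eqref{hopf} and Proposition \ref{leaves},
the maps $q^\pm|_M$ pull $\beta$ back to zero. Since $\beta$ is a contact form, each has rank at most $n-1$.
By Proposition \ref{coords}, the pair $(q^+,q^-)|_M$ has rank at least $2n-2$.
So both maps have constant rank $n-1$, and locally their images are Legendrian submanifolds $N_1,N_2$.
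The corresponding piece of $M$ lies in $\Sigma$, and is open there because the dimensions agree.
\end{proof}

\section{Geometry of the Leaf Spaces}\label{putoff}
\begin{proof}[Proof of Proposition \ref{coords}]
The linear substitution \eqref{defg} has the inverse
\begin{equation}\label{inverse}
z=\frac{g^++g^-}{2\cos\phi},\qquad \nu=\ri\,(e^{\ri\phi}z-g^+).
\end{equation}
So the inner products of either pair of vectors determine those of the other, and \eqref{gram} is equivalent to
$$h(g^+,g^+)=h(g^-,g^-)=0,\qquad h(g^+,g^-)=c:=-2e^{-\ri\phi}\cos\phi\ne0.$$
Fix the unit scalar factor by requiring $g^+_0>0$. A point of $\T$ is then the same thing as a pair
$g^+=e^t\bn_1$, $g^-=\mu\bn_2$, where $\bn_i=(1,p_i)$ with $p_i\in S$, subject to the single condition
$$e^t\mu\,\zeta=c,\qquad \zeta:=h(\bn_1,\bn_2).$$
Now $\zeta=0$ when $p_1=p_2$, and otherwise $\realpart\zeta=-\tfrac12|p_1-p_2|^2<0$.
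Hence the condition can be met exactly when $p_1\ne p_2$, and it then determines
$\mu=ce^{-t}/\zeta$ as a smooth function of $(p_1,p_2,t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{leaves}]
Write $g=g^\pm$ and $q=q^\pm$, and differentiate \eqref{defg} along a curve in $\F$.
Using $h(z,z')=0$, $h(\nu',z)=-h(\nu,z')$ and $\ri\nu=-W$, we get
\begin{align*}
\langle g',\ri g\rangle
&=\langle\nu',\ri\nu\rangle\mp2\langle z',e^{\mp\ri\phi}\nu\rangle
=\w^{2n}_{2n-1}\mp2\cos\phi\,\w^{2n}-2\sin\phi\,\w^{2n-1}=\kappa^\pm_0,\\
\langle g',\ri e_j\rangle
&=\pm\langle\nu',e_j\rangle+\langle z',\ri e^{\mp\ri\phi}e_j\rangle
=\mp\w^{2n}_j\pm\sin\phi\,\w^j+\cos\phi\,\w^\jbar=\mp\kappa^\pm_j
\end{align*}
for $1\le j\le2n-2$. Since $g=g_0(1,q)$ is null, we also have
$\langle g',\ri g\rangle=|g_0|^2\langle q',\ri q\rangle$. This proves the formula for $\kappa^\pm_0$.

Next, $\langle g',g\rangle=0$, and the $2n$ vectors $g,\ri g,\ri e_1,\ldots,\ri e_{2n-2}$ are a real basis
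of the complex hyperplane $g^\perp$. So all the forms in $\K^\pm$ vanish on the velocity of the curve if and only if
$g'\in(g^\perp)^\perp=\C g$, that is, if and only if $q'=0$.
Thus $\K^\pm$ is the annihilator of $\ker dq$. Finally, by Proposition \ref{coords}, $q$ is a
surjective submersion, and each fiber is a $U(n-1)$-bundle over $(S\setminus\{\text{point}\})\times\R$.
The fibers are therefore connected, so they are the maximal leaves.
\end{proof}

\section{Parametric Representations}
Substituting the values of $g^\pm$ found above into \eqref{inverse} gives
\begin{equation}\label{dalembert}
z=\frac{e^t}{2\cos\phi}\,\bn_1-\frac{e^{-t-\ri\phi}}{\zeta}\,\bn_2,
\qquad (p_1,p_2,t)\in\Sigma.
\end{equation}
Up to a scalar factor and a change of the real parameter, this is the d'Alembert formula of
\cite[\S4]{Ivey}. In this form it involves no choice of $\sqrt\zeta$. It also lets us test the independence
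condition directly on the Legendrian data, in every dimension. Since $\realpart\zeta<0$, we may use the
principal logarithm to define
$$F=\impart\left(e^{-\ri\phi}\log(-\zeta)\right).$$

\begin{prop}\label{rank}
Let $u^j$ and $v^k$ be local coordinates on $N_1$ and $N_2$. The independence condition holds at the points of $R$
over $(p_1,p_2,t)\in\Sigma$ if and only if
$$\det\left(\frac{\di^2F}{\di u^j\,\di v^k}\right)\ne0\quad\text{at }(p_1,p_2).$$
\end{prop}
\begin{proof}
We must decide when $x:\Sigma\to\CH^n$ is an immersion.
Let $\sfP$ be orthogonal projection onto $\D=\{z,\nu\}^\perp=\{\bn_1,\bn_2\}^\perp$.
Since $\theta_0=0$ on $\Sigma$, the differential $dx$ takes values in $\R W\oplus\D$. Also,
$$2\cos\phi\,\di_tz=g^+-g^-=2\ri(\sin\phi\,z+\nu),$$
so $\di_tx=-W/\cos\phi$. Hence $x$ is an immersion exactly when the vectors
$$a_j:=\sfP\,\di_{u^j}z=\frac{e^t}{2\cos\phi}\,\sfP\,\di_{u^j}\bn_1,\qquad
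b_k:=\sfP\,\di_{v^k}z=-\frac{e^{-t-\ri\phi}}{\zeta}\,\sfP\,\di_{v^k}\bn_2$$
form a real basis of $\D$. Equivalently, the symplectic form $\impart h$ on $\D$ must have a nonsingular matrix on these vectors.

The Legendrian conditions say that $h(\bn_i,d\bn_i)=0$, so
$$\sfP\,d\bn_1=d\bn_1-\frac{h(\bn_2,d\bn_1)}{\overline\zeta}\,\bn_1,\qquad
\sfP\,d\bn_2=d\bn_2-\frac{h(\bn_1,d\bn_2)}{\zeta}\,\bn_2.$$
Differentiating $h(\bn_1,\di_{u^l}\bn_1)=0$ shows that $h(\di_{u^j}\bn_1,\di_{u^l}\bn_1)$ is symmetric in $j$ and $l$,
and therefore real. Thus $\impart h(a_j,a_l)=0$, and similarly $\impart h(b_k,b_l)=0$. Lastly,
$$h(a_j,b_k)=-\frac{e^{-\ri\phi}}{2\cos\phi}
\left(\frac{\zeta_{u^jv^k}}{\zeta}-\frac{\zeta_{u^j}\zeta_{v^k}}{\zeta^2}\right),$$
whose imaginary part is $-F_{u^jv^k}/(2\cos\phi)$.
\end{proof}

\begin{remark}
For $n=2$, a different condition is stated in \cite[Prop.~8]{Ivey}. When $\phi=0$, for example, it has
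$\impart(\zeta\,\di_u\di_v\log\zeta)$ in place of $\impart(\di_u\di_v\log\zeta)$, because the phases of the scalar factors
in $a_1$ and $b_1$ are omitted there. This has no bearing on Theorem \ref{mainthm}.
The mixed derivative of $\log\zeta$ also occurs, in Heisenberg coordinates, in the work of
Matsumoto and O'Hara \cite{MO} on the energy of Legendrian knots.
\end{remark}

\section*{Conclusion}
The hypothesis $|\alpha|<2/r$ enters the proof only through the existence of a real angle $\phi$ with $\cos\phi\ne0$.
This makes the substitution \eqref{defg} invertible and the forms $\kappa_0^\pm$ independent.
When $|\alpha|=2/r$ the two null lines coincide, and a different construction is needed (see \cite{IR,CKO}).
For small $\alpha$, Proposition \ref{rank} shows that the singular set of \eqref{dalembert} is a union of $t$-lines,
cut out by a single equation on $N_1\times N_2$. This may be a convenient starting point for the
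study of singularities proposed in \cite{Ivey}.

\begin{thebibliography}{9}
\bibitem{cecilryan} T.~E. Cecil and P.~J. Ryan, {\em Focal sets and real hypersurfaces in complex projective space},
Trans. Amer. Math. Soc. {\bf 269} (1982), 481--499.

\bibitem{CKO} J.~T. Cho, M. Kimura and M. Ortega, {\em A twistor construction of Hopf real hypersurfaces in complex
hyperbolic space}, J. Math. Soc. Japan {\bf 75} (2023), 1025--1053; arXiv:2206.12334.

\bibitem{Ivey} T.~A. Ivey, {\em A d'Alembert formula for Hopf hypersurfaces}, Results Math. {\bf 60} (2011), 293--309;
arXiv:0912.0649. Statement numbers refer to the arXiv version.

\bibitem{IR} T.~A. Ivey and P.~J. Ryan, {\em Hopf hypersurfaces of small Hopf principal curvature in $\CH^2$},
Geom. Dedicata {\bf 141} (2009), 147--161; arXiv:0812.4535.

\bibitem{KiSuh} U-H. Ki and Y.~J. Suh, {\em On real hypersurfaces of a complex space form},
Math. J. Okayama Univ. {\bf 32} (1990), 207--221.

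\bibitem{maeda} Y. Maeda, {\em On real hypersurfaces of a complex projective space},
J. Math. Soc. Japan {\bf 28} (1976), 529--540.

\bibitem{MO} Y. Matsumoto and J. O'Hara, {\em CR-invariant energy of Legendrian knots in the Heisenberg group},
arXiv:2604.25713 (2026).

\bibitem{montiel} S. Montiel, {\em Real hypersurfaces of a complex hyperbolic space},
J. Math. Soc. Japan {\bf 37} (1985), 515--535.

\bibitem{NR} R. Niebergall and P.~J. Ryan, {\em Real hypersurfaces in complex space forms}, in
Tight and Taut Submanifolds, MSRI Publ. {\bf 32}, Cambridge Univ. Press, 1997, 233--305.
\end{thebibliography}
\end{document}
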